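\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{Z}[\tfrac12]}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Square identities beyond the Hurwitz--Radon bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit identities expressing a product of two sums of $n$ squares
as a sum of
$$
N\leq n^2/(\log n)^{(1/2-o(1))\log\log n}
$$
squares of bilinear forms with integer coefficients.
If powers of $2$ are allowed as denominators, we obtain $N\leq n^2/2^{(\log n)^{3/10}}$
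for large $n$.
The best previous bound, over the integers as well as over the reals,
was the bound $O(n^2/\log n)$ that follows from the Hurwitz--Radon theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\R$. A triple $[r,s,N]$ is \textit{admissible over $R$} if
\begin{equation}
\label{rsN}
(a_1^2+\cdots+a_r^2)\,(b_1^2+\cdots+b_s^2)=c_1^2+\cdots+c_N^2
\end{equation}
for some bilinear forms $c_i(a,b)$ with coefficients in $R$.
We write $r*_Rs$ for the least possible $N$.
The computation of these numbers is the Hurwitz problem \cite{Hur1};
the standard reference is \cite{Sha}.
All logarithms below are in base $2$.

Multiplying out the left-hand side of \eqref{rsN} gives $N=rs$.
We therefore measure an identity by its \textit{gain} $rs/N$.
The complex numbers, the quaternions and the octonions give identities of gain $2$, $4$ and $8$.
By the theorem of Hurwitz \cite{Hur2} and Radon \cite{Rad},
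the triple $[r,N,N]$ is admissible, over $\Z$ or over $\R$, exactly when $r\leq\rho(N)$, where
$$
\rho\big(2^{4i+j}(2k+1)\big)=8i+2^j,\qquad 0\leq j\leq3.
$$
The gain of these identities is thus at most $2\log N+2$.
Adding up copies of them, one gets
\begin{equation}
\label{Old}
n*_\R n\;\leq\;n*_\Z n\;=\;O(n^2/\log n).
\end{equation}

Further infinite series of integer identities were found by Yuzvinsky \cite{Yuz1,Yuz2},
Lam and Smith \cite{LS}, and Hu, Huang and Zhang \cite{HHZ}.
Lenzhen, Morier-Genoud and Ovsienko \cite{LMO} used twisted group algebras over $\F_2^k$
to obtain two families, which contain for instance the triples $[2k,\,2^k-4k+4,\,2^k-4]$.
Zhang and Huang \cite{ZH} strengthened the classical doubling construction.
The gain of all these series is $O(\log N)$, so they do not change the order of
magnitude in \eqref{Old}.

A breakthrough came from Hrube\v{s} \cite{Hru}, who obtained identities of size
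$[n,n,O(n^{1.62})]$ with complex coefficients, and also over fields of positive characteristic.
His construction does not give real identities, and the field does matter:
Zhang and Zhu \cite{ZZ} showed that $[12,12,18]$ occurs over $\mathbb{C}$ but not over $\R$.
As far as we know, \eqref{Old} has remained the best upper bound over both $\Z$ and $\R$.
In the other direction, Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY} proved that
$n*_\Z n=\Omega(n^{6/5})$.

In this paper we improve \eqref{Old} in both cases.
Our first family has integer coefficients, as in \cite{LMO}, and its gain
exceeds every fixed power of $\log N$.
The second family has coefficients in $\D$ and a much larger gain.
The common feature of the two constructions is a step that \emph{multiplies} gains,
whereas the doubling constructions add to them.
The first construction extends the monomial pairings of \cite{Yuz1,LMO}.
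The second one starts from the tensor product criterion of Hrube\v{s},
and supplies real vectors to which this criterion applies.

We do not reach a bound of the form $O(n^{2-\varepsilon})$, over $\Z$ or over $\R$,
and we do not claim that any of our triples is optimal.
Our triples lie far from the Hurwitz--Radon ones, so they say nothing about the optimality
conjecture of \cite{LMO}.

Section \ref{MainSec} contains the statements.
Exchange systems, which produce the integer identities, are studied in Section \ref{ExchSec}.
Section \ref{FrameSec} deals with quadratic frames, which produce the identities over $\D$.
The proofs are completed in Section \ref{ProofSec}.

\section{The main results}\label{MainSec}

Both families consist of triples of the form
\begin{equation}
\label{Shape}
\big[\,2^{h+\ell},\;2^m,\;2^{h+m}\,\big].
\end{equation}
The gain of such a triple is $2^\ell$.
The parameter of the first family is a finite sequence of positive integers.

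\begin{thm}
\label{IntThm}
(i)
Let $k_1,\ldots,k_d\geq1$. Put $m_0=0$ and $m_j=2m_{j-1}+k_j$.
The triple \eqref{Shape} is admissible over $\Z$ for
$$
\ell=\sum_{j=1}^dk_j,\qquad
m=m_d,\qquad
h=\sum_{j=1}^d\Big(m_{j-1}+2^{k_j}(m_{j-1}+1)\Big).
$$

(ii)
If $d\geq1$ and $\log r,\,\log s\geq3d^2\,2^d$, then
$r*_\Z s\leq4rs/2^{d(d+1)/2}$. In particular,
$$
n*_\Z n\;\leq\;\frac{n^2}{(\log n)^{(1/2-o(1))\log\log n}}
\qquad(n\to\infty).
$$
\end{thm}

\begin{ex}
(a)
The sequence $(5,3)$ gives $[2^{93},2^{13},2^{98}]$.
The gain is $256$, while $\rho(2^{98})=196$.

(b)
The sequence $(6,3,2)$ gives $[2^{216},2^{32},2^{237}]$.
The gain is $2048$, while $\rho(2^{237})=474$.

(c)
The same framework yields a much smaller integer identity, of size
$$
[1024,\;1024,\;32768],
$$
see Section \ref{SmallSec}.
For these values of $r$ and $s$, a sum of copies of the Hurwitz--Radon identity
$[20,1024,1024]$ has $N=53248$.
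\end{ex}

The second family is again indexed by sequences of integers.
Its interest is asymptotic.

\begin{thm}
\label{DyadThm}
(i)
Let $K_1,\ldots,K_d\geq2$. Put $\ell_0=m_0=1$, $h_0=0$ and
\begin{equation}
\label{Rec}
\ell_j=K_j\ell_{j-1},\qquad
m_j=2^j\ell_j,\qquad
h_j=K_jh_{j-1}+m_j+\tfrac12(2m_{j-1}+2)^{K_j}+1.
\end{equation}
The triple \eqref{Shape} is admissible over $\D$ for $(\ell,m,h)=(\ell_d,m_d,h_d)$.

(ii)
If $n$ is large enough and $r,s\geq n$, then $r*_{\Z[1/2]}s\leq rs/2^{(\log n)^{3/10}}$.
In particular,
$$
n*_\R n\;\leq\;n*_{\mathbb{Q}}n\;\leq\;\frac{n^2}{2^{(\log n)^{3/10}}}.
$$
\end{thm}

\section{Exchange systems}\label{ExchSec}

An integer identity amounts to a consistently signed intercalate matrix,
see \cite{Yuz1} and \cite[Chapter 13]{Sha}.
In this section we single out a class of such matrices that is suited to induction.

\subsection{Definition and examples}

\begin{defi}
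An \textit{exchange system} consists of finite sets $T,\Omega,H,B$ and, for each
\textit{label} $t\in T$, of three maps
$$
\alpha_t:\Omega\to H,\qquad\beta_t:\Omega\to B,\qquad f_t:\Omega\to\F_2,
$$
subject to the following conditions.
\begin{enumerate}
\item[(E1)]
Each map $(\alpha_t,\beta_t):\Omega\to H\times B$ is a bijection.
\item[(E2)]
For all $t\neq t'$ and all $\omega\in\Omega$, there is $\bar\omega\in\Omega$ such that
\begin{gather*}
\alpha_t(\bar\omega)=\alpha_t(\omega),\qquad
\alpha_{t'}(\bar\omega)=\alpha_{t'}(\omega),\\
\beta_t(\bar\omega)=\beta_{t'}(\omega),\qquad
\beta_{t'}(\bar\omega)=\beta_t(\omega),\\
f_t(\omega)+f_{t'}(\omega)+f_t(\bar\omega)+f_{t'}(\bar\omega)=1.
\end{gather*}
\end{enumerate}
The system has \textit{type} $(\ell,m,h)$ if $|T|=2^\ell$, $B=\F_2^m$ and $|H|=2^h$.
\end{defi}

We call $\bar\omega$ the \textit{mate} of $\omega$ for the pair $\{t,t'\}$.
By (E1) the mate is unique, and by the symmetry of (E2) the mate of $\bar\omega$ is $\omega$.
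The last equation of (E2) excludes $\bar\omega=\omega$.
Hence $\omega\mapsto\bar\omega$ is an involution without fixed points.

\begin{ex}
\label{TrivEx}
If $T,\Omega,H,B$ all have one element, we get a system of type $(0,0,0)$.
\end{ex}

\begin{ex}
Let $(T,\F_2^k)$ be a multiplicative pair for a twisting function $f$, in the sense of \cite{LMO}.
Take $\Omega=B=\F_2^k$, let $H$ be a point, and put
$$
\beta_t(\omega)=\omega+t,\qquad f_t(\omega)=f(t,\omega+t).
$$
Then $\bar\omega=\omega+t+t'$, and the last equation of (E2) is Yuzvinsky's criterion.
\end{ex}

\subsection{The associated identity}

\begin{prop}
\label{ExchProp}
An exchange system gives an identity over $\Z$ of size
$$
\big[\,|T|\,|H|,\;|B|,\;|H|\,|B|\,\big].
$$
For a system of type $(\ell,m,h)$, this is the triple \eqref{Shape}.
\end{prop}

\begin{proof}
Index the variables $a$ by $T\times H$ and the variables $b$ by $B$. For $\omega\in\Omega$, put
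$$
c_\omega=\sum_{t\in T}(-1)^{f_t(\omega)}\,a_{t,\alpha_t(\omega)}\,b_{\beta_t(\omega)}.
$$
In $\sum_\omega c_\omega^2$, the terms with two equal labels add up to
$(\sum a^2)(\sum b^2)$, by (E1).
Two distinct labels $t,t'$ contribute
$$
2\sum_{\omega\in\Omega}(-1)^{f_t(\omega)+f_{t'}(\omega)}\,
a_{t,\alpha_t(\omega)}\,a_{t',\alpha_{t'}(\omega)}\,
b_{\beta_t(\omega)}\,b_{\beta_{t'}(\omega)}.
$$
By (E2), the terms indexed by $\omega$ and $\bar\omega$ cancel.
\end{proof}

When $H$ is a point, the Hurwitz--Radon theorem forces $|T|\leq\rho(|B|)$.
The set $H$ is what allows us to escape this bound.

\subsection{The switching construction}

We want to replace $T$ by $T\times V$, where $|V|=2^k$.
For two labels $(t,v)$ and $(t',v')$, the sign in (E2) should come from the old system
when $v=v'$. When $v\neq v'$, it should come from a Clifford-type sign rule on $V$,
and the old system should stay idle.
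This can be arranged with one copy of $B$ for each $v\in V$.
The point of the construction below is that these copies are stored in the new set $H$,
and only two copies of $B$ enter the new set $B$.
Since $H$ is never copied, the step can be repeated cheaply.
The resulting trade-off resembles that of the cube scheme for private information
retrieval \cite{CGKS}.

\begin{prop}
\label{SwitchProp}
If there is an exchange system of type $(\ell,m,h)$, then for every $k\geq1$ there is one of type
$$
\big(\,\ell+k,\;\;2m+k,\;\;h+m+2^k(m+1)\,\big).
$$
\end{prop}

\begin{proof}
Let $V=\F_2^k$, and fix a total order on $V$.
For $x\in V$, let $\one_x:V\to\F_2$ be the indicator function of $x$.
For $y\in B$, the function $\one_x\,y\in B^V$ takes the value $y$ at $x$ and vanishes elsewhere.
Put
\begin{align*}
T^*&=T\times V,&
\Omega^*&=\Omega\times V\times B\times B\times B^V\times\F_2^V,\\
B^*&=V\times B\times B,&
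H^*&=H\times B\times B^V\times\F_2^V.
\end{align*}
These sets have the required sizes.
To a label $(t,v)$ and an element $\omega^*=(\omega,p,w,\lambda,\pi,\chi)$ of $\Omega^*$,
we attach
\begin{equation}
\label{Aux}
u=\beta_t(\omega),\qquad x=p+v,\qquad y=w+u,\qquad
\eta=\lambda+\pi(x)+\chi(x)\,y,
\end{equation}
and we define
\begin{align*}
\alpha^*_{t,v}(\omega^*)&=\big(\alpha_t(\omega),\;u+\lambda,\;\pi+\one_x\,y,\;\chi+\one_x\big),\\
\beta^*_{t,v}(\omega^*)&=(x,\,y,\,\eta),\\
f^*_{t,v}(\omega^*)&=f_t(\omega)+\sum_{j<x}\chi(j).
\end{align*}

\textit{Condition} (E1).
Fix the label and the values of $\alpha^*$ and $\beta^*$.
From $x$ and $y$ we recover $p$, $\pi$ and $\chi$.
Then $\eta$ gives $\lambda$, and $u+\lambda$ gives $u$.
Next $\alpha_t(\omega)$ and $u$ give $\omega$, by (E1) for the old system, and finally $w=y+u$.
So the map is injective. It is bijective because $|\Omega^*|=|H^*|\,|B^*|$.

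\textit{Condition} (E2).
Take a second label $(t',v')\neq(t,v)$, and let $u',x',y',\eta'$ be its quantities \eqref{Aux}
at $\omega^*$. Put
$$
\Delta=u+u'=y+y',
\qquad
\delta=\begin{cases}1&\text{if }v=v',\\0&\text{if }v\neq v'.\end{cases}
$$
Note that $\delta=\one_x(x')$.
If $\delta=1$, then $t\neq t'$, and we let $\bar\omega$ be the mate of $\omega$ for $\{t,t'\}$.
If $\delta=0$, we let $\bar\omega=\omega$.
The other coordinates of $\bar\omega^*$ are
\begin{gather*}
\bar p=p+v+v',\qquad
\bar w=w+(1+\delta)\Delta,\qquad
\bar\lambda=\lambda+\delta\Delta,\\
\bar\pi=\pi+\one_x\,y+\one_{x'}\,y',\qquad
\bar\chi=\chi+\one_x+\one_{x'}.
\end{gather*}
This definition is symmetric in the two labels, so it suffices to compute
$\alpha^*_{t,v}$ and $\beta^*_{t,v}$ at $\bar\omega^*$.
Let $\bar u,\bar x,\bar y,\bar\eta$ be the quantities \eqref{Aux} for $(t,v)$ at $\bar\omega^*$.
For both values of $\delta$ we have $\bar u=u+\delta\Delta$. Therefore
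$$
\bar x=x',\qquad\bar y=w+u+\Delta=y',
$$
and
\begin{align*}
\bar\eta
&=(\lambda+\delta\Delta)+\big(\pi(x')+\delta y+y'\big)+\big(\chi(x')+\delta+1\big)\,y'\\
&=\eta'+\delta\,(\Delta+y+y')=\eta'.
\end{align*}
Thus $\beta^*_{t,v}(\bar\omega^*)=\beta^*_{t',v'}(\omega^*)$.
The four components of $\alpha^*_{t,v}$ are unchanged:
\begin{gather*}
\alpha_t(\bar\omega)=\alpha_t(\omega),\qquad
\bar u+\bar\lambda=u+\lambda,\\
\bar\pi+\one_{x'}\,y'=\pi+\one_x\,y,\qquad
\bar\chi+\one_{x'}=\chi+\one_x.
\end{gather*}

It remains to add the four values of $f^*$.
The terms coming from the old system add up to $\delta$.
The other terms add up to
$$
\sum_{j<x}(\chi+\bar\chi)(j)+\sum_{j<x'}(\chi+\bar\chi)(j)
=\sum_{j<x}\one_{x'}(j)+\sum_{j<x'}\one_{x}(j)=1+\delta,
$$
since one of two distinct elements of $V$ precedes the other.
The total is $1$.
\end{proof}

\section{Quadratic frames}\label{FrameSec}

We now allow denominators, so that terms can also cancel because two vectors are orthogonal.

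\subsection{Definitions}

For $p=(x,y)\in\F_2^m\times\F_2^m$, put $Q(p)=x\cdot y$.
Let $G_p$ be the signed permutation matrix acting on the standard basis
$(\be_z)_{z\in\F_2^m}$ of $\R^{2^m}$ by
$$
G_p\,\be_z=(-1)^{y\cdot z}\,\be_{z+x}.
$$
We have $G_pG_{p'}=\pm G_{p+p'}$ and $G_p^2=(-1)^{Q(p)}\,\mathrm{Id}$.
As $G_p$ is orthogonal, it follows that $G_p^T=(-1)^{Q(p)}G_p$.
Hence $G_p^TG_{p'}=\pm G_{p+p'}$, and transposition gives
\begin{equation}
\label{Pauli}
G_{p'}^T\,G_p=(-1)^{Q(p+p')}\,G_p^T\,G_{p'}.
\end{equation}

\begin{defi}
A \textit{quadratic frame} of type $(\ell,m,h)$ is a family $(v_i,p_i)_{i\in I}$
with $|I|=2^{h+\ell}$, where $v_i\in\R^{2^h}$ is a unit vector with coordinates in $\D$ and
$p_i\in\F_2^m\times\F_2^m$, such that
$$
i\neq j,\quad\langle v_i,v_j\rangle\neq0
\qquad\Longrightarrow\qquad Q(p_i+p_j)=1.
$$
\end{defi}

\begin{ex}
\label{SeedEx}
The pairs $(1,(0,0))$ and $(1,(1,1))$ form a frame of type $(1,1,0)$.
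It corresponds to the two-square identity.
\end{ex}

The next statement is a variant of the criterion used by Hrube\v{s} in \cite{Hru}.

\begin{prop}
\label{FrameProp}
If there is a quadratic frame of type $(\ell,m,h)$, then the triple \eqref{Shape}
is admissible over $\D$.
\end{prop}

\begin{proof}
For $a\in\R^I$ and $b\in\R^{2^m}$, put $c=\sum_ia_i\,v_i\otimes G_{p_i}b\in\R^{2^{h+m}}$. Then
$$
|c|^2=\sum_{i,j}a_ia_j\,\langle v_i,v_j\rangle\;b^TG_{p_i}^TG_{p_j}b.
$$
If $i\neq j$, then either $\langle v_i,v_j\rangle=0$, or $G_{p_i}^TG_{p_j}$ is skew-symmetric
by \eqref{Pauli}. Only the terms with $i=j$ survive, and their sum is $|a|^2|b|^2$.
\end{proof}

Small real configurations of this kind are known in quantum information theory:
Leung, Man\v{c}inska, Matthews, Ozols and Roy \cite{LMMOR} obtained them from
the root systems $E_7$ and $E_8$.

\subsection{Lowering the degree}

A tensor power of a frame satisfies the defining condition with $Q$ replaced by a polynomial
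of higher degree. The following lemma brings the degree back to two, and merely doubles
the number of variables.
The mechanism is Fourier sampling.
It is related to the magic square \cite{Mer}, and its repeated use is in the spirit
of the exact reduction of the OR function in \cite{HS}.

\begin{lem}
\label{LowLem}
Let $W=\F_2^{2\mu}$, and let $P:W\to\F_2$ satisfy $P(0)=0$.
Assume that the matrix $\big(P(x+x')\big)_{x,x'\in W}$ has rank at most $2g$ over $\F_2$.
Put $J=W\times\F_2^{g+1}$.
For each $x\in W$ there is an orthonormal basis $(u_{x,w,y})_{(w,y)\in J}$ of $\R^J$,
with coordinates in $\D$, such that
$$
\langle u_{x,w,y},\,u_{x',w',y'}\rangle\neq0
\qquad\Longrightarrow\qquad
(x+x')\cdot(w+w')=P(x+x').
$$
\end{lem}

\begin{proof}
The matrix $(P(x+x'))$ is symmetric with zero diagonal, so it is the Gram matrix of an
alternating form. Choosing a symplectic basis modulo the radical, we find
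$\xi_x,\zeta_x\in\F_2^g$ such that
$$
P(x+x')=\xi_x\cdot\zeta_{x'}+\xi_{x'}\cdot\zeta_x.
$$
Put $\epsilon_x=\xi_x\cdot\zeta_x$ and
$\gamma_x=\big((\xi_x,\epsilon_x),(\zeta_x,\epsilon_x)\big)\in\F_2^{g+1}\times\F_2^{g+1}$.
Then
$$
Q(\gamma_x+\gamma_{x'})
=(\xi_x+\xi_{x'})\cdot(\zeta_x+\zeta_{x'})+\epsilon_x+\epsilon_{x'}=P(x+x').
$$
By \eqref{Pauli}, the matrices $\Gamma_x=G_{\gamma_x}$ satisfy
\begin{equation}
\label{GammaEq}
\Gamma_{x'}^T\,\Gamma_x=(-1)^{P(x+x')}\,\Gamma_x^T\,\Gamma_{x'}.
\end{equation}
Define
$$
u_{x,w,y}=2^{-\mu}\sum_{z\in W}(-1)^{w\cdot z}\;\be_z\otimes\Gamma_{x+z}\,\be_y.
$$
The scalar product of $u_{x,w,y}$ and $u_{x',w',y'}$ is
$$
S=2^{-2\mu}\sum_{z\in W}(-1)^{(w+w')\cdot z}\;\be_y^T\,\Gamma_{x+z}^T\,\Gamma_{x'+z}\,\be_{y'}.
$$
If $x=x'$, then $S=1$ for $(w,y)=(w',y')$ and $S=0$ otherwise, so we have an orthonormal basis.
In general, the substitution $z\mapsto z+x+x'$ interchanges $\Gamma_{x+z}$ and $\Gamma_{x'+z}$.
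By \eqref{GammaEq} it gives
$$
S=(-1)^{(w+w')\cdot(x+x')+P(x+x')}\,S,
$$
which proves the implication.
\end{proof}

\begin{prop}
\label{PowerProp}
If there is a quadratic frame of type $(\ell,m,h)$, then for every $K\geq2$ there is one of type
$$
\Big(\,K\ell,\;\;2Km,\;\;Kh+2Km+\tfrac12(2m+2)^K+1\,\Big).
$$
\end{prop}

\begin{proof}
Let $(v_i,p_i)_{i\in I}$ be the given frame, and let $W=(\F_2^{2m})^K$. Define
$$
P(q_1,\ldots,q_K)=1+\prod_{\kappa=1}^K\big(1+Q(q_\kappa)\big).
$$
Thus $P=1$ exactly when some $Q(q_\kappa)$ equals $1$, and $P(0)=0$.
For $q=(x,y)$ and $q'=(x',y')$ we have
$$
1+Q(q+q')=\big(1+Q(q)\big)+Q(q')+x\cdot y'+x'\cdot y,
$$
so the matrix $(1+Q(q+q'))$ has rank at most $2m+2$.
The matrix associated with $P$ is its $K$-th Kronecker power plus the all-ones matrix,
and so has rank at most $(2m+2)^K+1$.
An alternating matrix has even rank.
Hence Lemma \ref{LowLem} applies with $\mu=Km$ and $g=\frac12(2m+2)^K$.

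For $\bi=(i_1,\ldots,i_K)\in I^K$, put
$$
v_\bi=v_{i_1}\otimes\cdots\otimes v_{i_K},\qquad x_\bi=(p_{i_1},\ldots,p_{i_K})\in W.
$$
The new frame is indexed by the triples $(\bi,w,y)\in I^K\times J$ and consists of the pairs
$$
\big(\,v_\bi\otimes u_{x_\bi,w,y},\;\;(x_\bi,w)\,\big).
$$
The points $(x_\bi,w)$ lie in $\F_2^{2Km}\times\F_2^{2Km}$.
The vectors are unit vectors in a space of dimension $2^{Kh}|J|$, where $|J|=2^{2Km+g+1}$,
and their number is $2^{K\ell}$ times this dimension.

Suppose that distinct indices $(\bi,w,y)$ and $(\bi',w',y')$ give non-orthogonal vectors.
Then $\bi\neq\bi'$, because the vectors $u_{x,w,y}$ with a fixed $x$ are orthonormal.
Choose $\kappa$ with $i_\kappa\neq i'_\kappa$.
Since $\langle v_{i_\kappa},v_{i'_\kappa}\rangle\neq0$, we have
$Q(p_{i_\kappa}+p_{i'_\kappa})=1$, and hence $P(x_\bi+x_{\bi'})=1$.
Lemma \ref{LowLem} now gives
$$
Q\big((x_\bi,w)+(x_{\bi'},w')\big)=(x_\bi+x_{\bi'})\cdot(w+w')=1.\qedhere
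$$
\end{proof}

\section{Identities of large gain}\label{ProofSec}

After a small example, we deduce Theorems \ref{IntThm} and \ref{DyadThm}
by iterating Propositions \ref{SwitchProp} and \ref{PowerProp}.
To pass from special triples to arbitrary $r$ and $s$, we use the following standard fact.

\begin{lem}
\label{StackLem}
If \eqref{Shape} is admissible over $R$, and if $r\geq2^{h+\ell}$ and $s\geq2^m$,
then $r*_Rs\leq4rs/2^\ell$.
\end{lem}

\begin{proof}
Cut the variables $a$ into at most $2r/2^{h+\ell}$ groups of size at most $2^{h+\ell}$,
and the variables $b$ into at most $2s/2^m$ groups of size at most $2^m$.
Apply the given identity to each pair of groups, setting missing variables to zero, and add.
\end{proof}

\subsection{A small example}\label{SmallSec}

Let $F$ be the field with $32$ elements, and let $\Tr:F\to\F_2$ be the trace.
Take $T=H=F$, $B=F^2$ and $\Omega=F^3$. For $\omega=(p,w,z)$, put
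\begin{gather*}
\alpha_t(\omega)=z+w+t^4p+tp^4,\qquad
\beta_t(\omega)=(p+t,\;w+t^5),\\
f_t(\omega)=\Tr(t^{16}z^3).
\end{gather*}
The signs are given by the quadratic forms of Gold \cite{Gol}.
Condition (E1) is clear. For $t\neq t'$, put $x=t+t'$ and
$$
\bar\omega=(p+x,\;w+t^5+t'^5,\;z+x^5).
$$
This exchanges $\beta_t$ and $\beta_{t'}$.
It preserves $\alpha_t$ because $t'^5=t^5+t^4x+tx^4+x^5$, and it preserves $\alpha_{t'}$
by symmetry.
Write $z=x^5\zeta$. Since $x^{31}=1$, we have
$f_t(\omega)+f_{t'}(\omega)=\Tr(x^{16}z^3)=\Tr(\zeta^3)$.
The sum in (E2) is therefore
$$
\Tr\big(\zeta^3+(\zeta+1)^3\big)=\Tr(\zeta^2+\zeta+1)=\Tr(1)=1.
$$
By Proposition \ref{ExchProp}, the triple $[2^{10},2^{10},2^{15}]$ is admissible over $\Z$.

\subsection{Proof of Theorem \ref{IntThm}}

Start from Example \ref{TrivEx} and apply Proposition \ref{SwitchProp} with
$k=k_1,\ldots,k_d$ in turn. The resulting system has the type $(\ell,m,h)$ given in part (i),
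and Proposition \ref{ExchProp} provides the identity.

For part (ii), choose $k_j=d+1-j$, so that $\ell=d(d+1)/2$.
Since $k_j\leq d$, induction gives $m_j\leq d\,(2^j-1)$.
Hence $m_{j-1}+1\leq d\,2^{j-1}$, and
$$
2^{k_j}(m_{j-1}+1)\leq d\,2^d,\qquad
\sum_{j=1}^dm_{j-1}\leq d\,2^d,\qquad
\ell\leq d\,2^d,\qquad m\leq d\,2^d.
$$
Thus $h+\ell$ and $m$ are both at most $3d^2\,2^d$, and Lemma \ref{StackLem} gives the
bound on $r*_\Z s$.
For $r=s=n$, take the largest $d$ with $3d^2\,2^d\leq\log n$.
Then $d=(1-o(1))\log\log n$, so
$$
2^{d(d+1)/2-2}=(\log n)^{(1/2-o(1))\log\log n}.
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{DyadThm}}

Start from Example \ref{SeedEx} and apply Proposition \ref{PowerProp} with
$K=K_1,\ldots,K_d$ in turn. Since $m_j=2K_jm_{j-1}$, the successive types are those
of \eqref{Rec}. Part (i) follows from Proposition \ref{FrameProp}.

For part (ii), we first estimate $h_d$. For $m\geq1$ and $K\geq2$ we have
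$$
(2m+2)^K\geq4(1+Km)
\qquad\text{and}\qquad
2m+2\leq2Km.
$$
The first inequality gives $m_j+1\leq\frac12(2m_{j-1}+2)^{K_j}$, and the second gives
$2m_{j-1}+2\leq m_j$. So $h_j\leq K_jh_{j-1}+m_j^{K_j}$.
Dividing by $\ell_j$ and summing, we get
\begin{equation}
\label{hBound}
h_d\leq\ell_d\sum_{j=1}^d\frac{m_j^{K_j}}{\ell_j}.
\end{equation}

Fix $t\geq1$, and let $K_1,\ldots,K_d$ consist of $2t$ eights, then $3t$ fours,
then $3t$ threes, and finally $9t$ twos. Thus $d=17t$.
Within each of the four runs, the summand in \eqref{hBound} increases with $j$.
The values at the ends of the runs are as follows.
$$
\setlength{\extrarowheight}{4pt}
\begin{array}{c|c|c|c|c}
K_j&j&\ell_j&m_j&m_j^{K_j}/\ell_j\\[3pt]
\hline
8&2t&2^{6t}&2^{8t}&2^{58t}\\
4&5t&2^{12t}&2^{17t}&2^{56t}\\
3&8t&(2^{12}3^3)^t&(2^{20}3^3)^t&(2^{48}3^6)^t\\
2&17t&(2^{21}3^3)^t&(2^{38}3^3)^t&(2^{55}3^3)^t
\end{array}
$$
The largest entry of the last column is the last one.
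With $A=2^{21}3^3$ and $M=2^{76}3^6$, we obtain
$$
\ell_d=A^t,\qquad m_d\leq M^t,\qquad h_d+\ell_d\leq18\,t\,M^t.
$$
Moreover $A>M^{3/10}$, because $A^{10}/M^3=3^{12}/2^{18}>1$.

Given a large $n$, take the largest $t$ with $18\,t\,M^t\leq\log n$. Then
$$
(\log n)^{3/10}<\big(18\,(t+1)\,M^{t+1}\big)^{3/10}=o(A^t).
$$
For $r,s\geq n$, Lemma \ref{StackLem} gives
$r*_{\Z[1/2]}s\leq4rs/2^{A^t}\leq rs/2^{(\log n)^{3/10}}$, once $n$ is large enough. \qed

\subsection{The remaining gap}

The natural goal is a bound $O(n^{2-\varepsilon})$, as in the complex case.
By Lemma \ref{StackLem}, it would follow over $\Z$ from exchange systems, and over $\D$ from
quadratic frames, of type $(\ell,O(\ell),O(\ell))$ for every $\ell$.
We do not know whether these exist.
Our recursions do not produce them: each step of Proposition \ref{SwitchProp} at least doubles $m$,
and each step of Proposition \ref{PowerProp} doubles $m/\ell$.
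Together with \cite{HWY}, Theorem \ref{IntThm} leaves $n*_\Z n$ between
$\Omega(n^{6/5})$ and $n^2/(\log n)^{(1/2-o(1))\log\log n}$.

\begin{thebibliography}{99}

\bibitem{CGKS}
B. Chor, O. Goldreich, E. Kushilevitz, M. Sudan,
\textit{Private information retrieval},
J. ACM \textbf{45} (1998), 965--981.

\bibitem{Gol}
R. Gold,
\textit{Maximal recursive sequences with 3-valued recursive cross-correlation functions},
IEEE Trans. Inform. Theory \textbf{14} (1968), 154--156.

\bibitem{HS}
P. H{\o}yer, R. \v{S}palek,
\textit{Quantum fan-out is powerful},
Theory Comput. \textbf{1} (2005), 81--103.

\bibitem{Hru}
P. Hrube\v{s},
\textit{A subquadratic upper bound on sum-of-squares composition formulas},
39th Computational Complexity Conference, LIPIcs \textbf{300} (2024), 12:1--12:11.

\bibitem{HWY}
P. Hrube\v{s}, A. Wigderson, A. Yehudayoff,
\textit{An asymptotic bound on the composition number of integer sums of squares formulas},
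Canad. Math. Bull. \textbf{56} (2013), 70--79.

\bibitem{HHZ}
Y.-Q. Hu, H.-L. Huang, C. Zhang,
\textit{$\Z_2^n$-graded quasialgebras and the Hurwitz problem on compositions of quadratic forms},
arXiv:1506.01502.

\bibitem{Hur1}
A. Hurwitz,
\textit{\"Uber die Komposition der quadratischen Formen von beliebig vielen Variablen},
Nachr. Ges. Wiss. G\"ottingen (1898), 309--316.

\bibitem{Hur2}
A. Hurwitz,
\textit{\"Uber die Komposition der quadratischen Formen},
Math. Ann. \textbf{88} (1923), 1--25.

\bibitem{LS}
T. Y. Lam, T. Smith,
\textit{On Yuzvinsky's monomial pairings},
Quart. J. Math. Oxford \textbf{44} (1993), 215--237.

\bibitem{LMO}
A. Lenzhen, S. Morier-Genoud, V. Ovsienko,
\textit{New solutions to the Hurwitz problem on square identities},
arXiv:1007.2337.

\bibitem{LMMOR}
D. Leung, L. Man\v{c}inska, W. Matthews, M. Ozols, A. Roy,
\textit{Entanglement can increase asymptotic rates of zero-error classical communication
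over classical channels},
arXiv:1009.1195.

\bibitem{Mer}
N. D. Mermin,
\textit{Simple unified form for the major no-hidden-variables theorems},
Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem{Rad}
J. Radon,
\textit{Lineare Scharen orthogonaler Matrizen},
Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.

\bibitem{Sha}
D. B. Shapiro,
\textit{Compositions of quadratic forms},
de Gruyter Expositions in Mathematics \textbf{33}, 2000.

\bibitem{Yuz1}
S. Yuzvinsky,
\textit{Orthogonal pairings of Euclidean spaces},
Michigan Math. J. \textbf{28} (1981), 131--145.

\bibitem{Yuz2}
S. Yuzvinsky,
\textit{A series of monomial pairings},
Linear and Multilinear Algebra \textbf{15} (1984), 109--119.

\bibitem{ZH}
C. Zhang, H.-L. Huang,
\textit{A generalization of the doubling construction for sums of squares identities},
SIGMA \textbf{13} (2017), 064.

\bibitem{ZZ}
C. Zhang, H. Zhu,
\textit{The Hurwitz sum-of-squares problem depends on the base field},
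arXiv:2605.00590.

\end{thebibliography}

\end{document}
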